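\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathfrak E}\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}\newcommand{\fD}{\mathfrak D}
\newcommand{\fN}{\mathfrak N}\newcommand{\fV}{\mathfrak V}
\newcommand{\bE}{\mathbb E}\newcommand{\bL}{\mathbb L}\newcommand{\bT}{\mathbb T}
\newcommand{\GG}{\mathbb G_m}\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
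\newcommand{\bA}{\mathbb A}\newcommand{\QQ}{\mathbb Q}
\newcommand{\vir}{\mathrm{vir}}\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spc}{sp}\DeclareMathOperator{\At}{At}

\title[Virtual gluing by excess intersection]{Virtual gluing of surface sheaves on the quintic.\\ A proof by excess intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sheshmani has proved a degeneration formula for the Donaldson--Thomas virtual cycle of two-dimensional sheaves on a quintic threefold, assuming the valuative criteria for sheaves on expansions. His proof glues derived moduli stacks along a K3 surface and compares their cotangent complexes. We give a short proof of the same theorem which uses no derived geometry and no compatibility between obstruction theories. Its main step says that a Gysin formula for virtual classes holds whenever the corresponding identity of obstruction complexes holds in $K$-theory. This follows from excess intersection after a blowup. For surface sheaves the required identity comes from the Mayer--Vietoris sequence of the singular fiber.
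\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider the stable sheaves of a fixed Chern character which are supported on surfaces in a smooth quintic $X\subset\PP^4$. When their moduli space is proper, the degree of its virtual zero-cycle is a Donaldson--Thomas invariant \cite{Thomas}. The quintic degenerates to a union $Y_1\cup_SY_2$ of two threefolds along a K3 surface $S$, and one would like to recover the virtual cycle from sheaves on the two pieces.

This takes two steps. The limit of the cycle must be written as a sum over the ways of cutting an expanded central fiber in two. Each summand must then be written as an intersection over a moduli space of objects on $S$. Sheshmani carries out both steps in \cite[Theorem~1.2]{Sh}, under hypotheses which provide unique stable limits and identify the moduli space at a cut with a fiber product. We give a simpler proof of his theorem, with the same hypotheses and conclusions.

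Expanded degenerations are due to Li \cite{Li1,Li2}. They were applied to ideal sheaves and stable pairs by Li and Wu \cite{LW} and by Maulik, Pandharipande and Thomas \cite{MPT}. In these works, as in \cite{Sh}, the second step rests on the functoriality of virtual classes \cite{LT,BF,KKP,Mano}. The input to that theorem is a compatibility diagram relating the obstruction theory of the glued object, the theories of its two halves, and the normal bundle of a diagonal.

\textbf{Where the work lies}. In \cite[\S\S10--14]{Sh} this diagram is produced by derived geometry. The moduli spaces are given derived enhancements, and perfect complexes are patched along $S$ over an arbitrary derived base. Since the sheaves have rank zero, the trace does not split off their scalar endomorphisms. The unwanted Ext groups are removed by a rigidification and a fiber product over the derived Picard stack, and both operations must be shown to commute with patching.

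\textbf{A way around it}. We prove that the diagram is unnecessary. It is enough to know the identity in $K$-theory which it would imply. On each of our moduli spaces the virtual tangent complex has class
\begin{equation}\label{eq:introclass}
 [R\pi_*\OO]-[R\pi_*(\FF^\vee\otimes\FF)],
\end{equation}
where $\FF$ is the universal object and $\pi$ is the projection to the moduli space. Both terms satisfy inclusion--exclusion for a union of two threefolds along $S$. This is the only fact about gluing deformations that we use.

\subsection{What does a virtual class depend on?}
Let $M$ be a Deligne--Mumford stack over a smooth algebraic stack $B$ of pure dimension, and let $\bL_{M/B}=\tau^{\ge-1}L_{M/B}$ be its truncated cotangent complex. A \emph{perfect obstruction theory} is a morphism $\bE\to\bL_{M/B}$ which is bijective on $h^0$ and surjective on $h^{-1}$, with $\bE$ perfect of amplitude $[-1,0]$. It defines a virtual class $[M]^\vir$ \cite{BF,Kresch}. The theories constructed below also lift to $L_{M/B}$ (Remark~\ref{rem:lift}). We write $K^0(M)$ for the Grothendieck group of perfect complexes.

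\begin{theorem}[A Gysin formula from $K$-theory]\label{thm:gysin}
Let $i:\Sigma'\hookrightarrow\Sigma$ be a closed embedding of smooth algebraic spaces of pure dimension, with normal bundle $N$. Let $P$ be a separated Deligne--Mumford stack of finite type with a morphism to $B\times\Sigma$, and put $G=P\times_\Sigma\Sigma'$. Let $\bE_P$ and $\bE_G$ be any perfect obstruction theories for $P$ and $G$ over $B$. If
\[
 [\bE_G]=[\bE_P|_G]-[N^\vee|_G]\quad\text{in }K^0(G),
\]
then $[G]^\vir=i^![P]^\vir$ in $A_*(G)_\QQ$.
\end{theorem}

No morphism between $\bE_P$ and $\bE_G$ is assumed. Both sides of the formula can be computed from the normal cone of $G$ over $B\times\Sigma'$. After a blowup, each computation is multiplication by the top Chern class of an excess bundle, and the hypothesis says that the two excess bundles have the same class.

When $\Sigma$ is a point, the theorem says that $[P]^\vir$ depends only on $[\bE_P]$. This is due to Siebert \cite[\S4]{Siebert} for spaces which embed in smooth ones, and his result is the source of our approach. The closest earlier application we know is Kuhn's gluing formula for sheaves on fibered surfaces \cite[\S4.2]{KuhnDeg}. It combines obstruction theories for the restriction maps with the fact that a virtual pullback is independent of the obstruction morphism. We know of no reference for Theorem~\ref{thm:gysin} itself.

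\subsection{Expansions and the degeneration formula}
Let $f_d$ be a general form of degree $d$ on $\PP^4$. A small resolution of $f_1f_4=tf_5$ is a projective semistable family $\XX\to C$ over a neighborhood of $0\in\bA^1$. Its central fiber consists of the quartic threefold $Y_1=V(f_4)$ and the blowup $Y_2$ of $V(f_1)$ along $V(f_1,f_4,f_5)$. They cross along the K3 surface $S=V(f_1,f_4)$, which is anticanonical in both.

An expansion of the central fiber replaces $S$ by a chain of $\PP^1$-bundles over $S$. Let $\EE\to C$ be the stack of expansions. It is an isomorphism away from $0$, where the expansions are the smooth fibers. A \emph{marking} of a singular expansion $Z$ is a choice of one of its double divisors. It decomposes $Z$ as $W_1\cup_SW_2$, where $W_k$ is an expansion of the pair $(Y_k,S)$. We write $\EE_0^\dagger$ for the stack of marked expansions and $\fA_k$ for the stack of expansions of $(Y_k,S)$.

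Fix the Chern character $v$ of a two-dimensional sheaf on the quintic. We consider pure two-dimensional sheaves $F$ which are perfect on an expansion $Z$ and have the Hilbert polynomial of $v$ for the pullback of a polarization of $\XX/C$. Stability means Gieseker stability for a relatively ample line bundle chosen on each chart of $\EE$. Let $\widetilde\MM$ be the stack of stable pairs $(Z,F)$, and let $\MM$ be its rigidification by the scalar automorphisms of $F$. The assumptions of \cite[Theorem~1.2]{Sh} are the following, with its openness assumption included in (K1).
\begin{enumerate}[label=(K\arabic*)]
\item On each chart the stable families are open among flat families of sheaves with perfect fibers. These open loci correspond under all isomorphisms of families of expansions.
\item Only expansions of bounded length occur, and finitely many Quot schemes of finite type cover $\widetilde\MM$. The generic fiber of $\MM\to C$ is the moduli space $M_\eta(v)$ of stable sheaves of character $v$.
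\item Let $R$ be a discrete valuation ring over $C$. Every point of $\MM$ over its fraction field extends to $R$ after a finite extension.
\item Every generic isomorphism between two $R$-points of $\MM$ has a unique extension. For each geometric point $(Z,F)$, only finitely many automorphisms of the expansion preserve the isomorphism class of $F$.
\item[(H)] One has $h^\bullet(\OO_Z)=(1,0,0,1)$ and $h^\bullet(\OO_{W_k})=(1,0,0,0)$, compatibly with base change.
\end{enumerate}

Put $\MM^\dagger=\MM\times_\EE\EE_0^\dagger$. Let $\gamma$ record the Hilbert polynomials of the derived restrictions of $F$ to $W_1$, $W_2$ and $S$, together with any further locally constant numerical data. Write $\MM^\dagger_\gamma$ for the locus with these data and $g_\gamma:\MM^\dagger_\gamma\to\MM_0$ for the map to the special fiber. The diagonal formula concerns those $\gamma$ for which the following condition holds \cite[Theorem~1.2 and Hypothesis~14.1]{Sh}.
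\begin{enumerate}
\item[(P)] Restriction to $W_1$ and $W_2$ is an isomorphism $\MM^\dagger_\gamma\simeq M_1\times_JM_2$. Here $M_k$ is the rigidification of an open substack of the simple perfect sheaves on expansions of $(Y_k,S)$, and it is proper over $\CC$. The space $J$ is a smooth separated open subspace of the moduli space of perfect complexes $E$ of a fixed class on $S$ with $\Hom(E,E)=\CC$ and $\Ext^{<0}(E,E)=0$. The maps $M_k\to J$ are given by derived restriction.
\end{enumerate}

\begin{theorem}[{Sheshmani \cite[Theorem~1.2]{Sh}}]\label{thm:main}
Assume \textup{(K1)--(K4)} and \textup{(H)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The stack $\MM$ is Deligne--Mumford, and it is separated and proper over $C$. It carries a perfect obstruction theory of virtual rank zero over $\EE$.
\item The $\MM^\dagger_\gamma$ form a finite open and closed decomposition of $\MM^\dagger$, and each $g_\gamma$ is finite. For the induced obstruction theories over $\EE_0^\dagger$,
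\begin{equation}\label{eq:sp}
 \spc[M_\eta(v)]^\vir=\sum_\gamma(g_\gamma)_*[\MM^\dagger_\gamma]^\vir
 \quad\text{in }A_0(\MM_0)_\QQ .
\end{equation}
\item If $\gamma$ satisfies \textup{(P)}, then $M_k$ carries a perfect obstruction theory over $\fA_k$, and
\begin{equation}\label{eq:diag}
 [\MM^\dagger_\gamma]^\vir=\Delta_J^!\bigl([M_1]^\vir\times[M_2]^\vir\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

In every case the obstruction complex is dual to $\bigl(\tau^{[1,2]}R\pi_*(\FF^\vee\otimes\FF)\bigr)[1]$. The scalar and determinant reductions of \cite[\S11]{Sh} yield the same complexes. By Theorem~\ref{thm:gysin} with $\Sigma$ a point, the virtual classes in \eqref{eq:sp} and \eqref{eq:diag} are therefore exactly those of \cite{Sh}. As there, the sheaves need not be normal to the double divisors, and the objects of $J$ need not be sheaves.

\subsection{Sources of the argument and plan of the paper}
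Section~\ref{sec:cones} proves Theorem~\ref{thm:gysin}. Section~\ref{sec:moduli} recalls the geometry of expansions and deduces properness from the hypotheses. Section~\ref{sec:POT} establishes \eqref{eq:introclass} and constructs the obstruction theories from the Atiyah class, following Thomas \cite{Thomas} and Huybrechts and Thomas \cite[\S4]{HT}. Sections~\ref{sec:diagonal} and~\ref{sec:specialization} prove \eqref{eq:diag} and \eqref{eq:sp}.

No result of \cite{Sh} is assumed. Four short arguments are taken from that paper and proved again here: the periodicity argument in Lemma~\ref{lem:perfect}, the deduction of properness, the vanishing of $\Ext^3$ in Lemma~\ref{lem:ext}, and the use of the normalization of the special fiber of $\EE$. The last of these also appears in \cite[\S5.4]{AF}.

\section{Normal cones and excess intersection}\label{sec:cones}
We prove Theorem~\ref{thm:gysin} by first restricting a normal cone and then comparing two ways of intersecting it with a zero section. In this section the ground field is any field of characteristic zero.

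\subsection{Chow groups and cone stacks}
Stacks are of finite type with affine stabilizers, and Chow groups have rational coefficients. Pullbacks, duals and tensor products of complexes are derived. We use the following foundational facts.

Kresch's Chow groups have flat pullbacks, projective pushforwards, Chern classes and refined Gysin maps for regular embeddings. These operations commute with each other and satisfy excision and the self-intersection formula \cite[Theorem~2.1.12]{Kresch}. Pullback to a torsor under a vector bundle, or to a vector bundle stack, is an isomorphism \cite[Corollary~2.5.7 and Proposition~4.3.2]{Kresch}. For a vector bundle stack its inverse is denoted by $0^!$.

Let $L$ be a complex in degrees $\le0$ with coherent cohomology on a Deligne--Mumford stack $M$. It defines a cone stack $\fN(L)=h^1/h^0(L^\vee)$, contravariantly in $L$ and compatibly with base change. Where $\tau^{\ge-1}L=[L^{-1}\to L^0]$ with $L^0$ locally free,
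\[
 \fN(L)=[\Spec\Sym L^{-1}/(L^0)^\vee].
\]
Call $L'\to L$ an \emph{obstruction map} if it is bijective on $h^0$ and surjective on $h^{-1}$. Equivalently its cone lies in degrees $\le-2$, so the property survives pullback. An obstruction map induces a closed embedding $\fN(L)\hookrightarrow\fN(L')$. A distinguished triangle $L''\to L'\to L$, with $L$ perfect of amplitude $[-1,0]$, makes $\fN(L')\to\fN(L'')$ a torsor under $\fN(L)$ \cite[Propositions~2.6 and~2.7]{BF}.

For a morphism $M\to R$ to an algebraic stack, the intrinsic normal cone is a closed substack $\fC_{M/R}\subset\fN(\bL_{M/R})$. If $U$ is \'etale over $M$ and closed in a scheme $A$ smooth over $R$, the inclusion restricts on $U$ to
\begin{equation}\label{eq:localcone}
 [C_{U/A}/T_{A/R}|_U]\subset[N_{U/A}/T_{A/R}|_U].
\end{equation}
A perfect obstruction theory $\bE$ over $B$ embeds $\fC_{M/B}$ in the vector bundle stack $\fN(\bE)$, and $[M]^\vir=0^![\fC_{M/B}]$.

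Finally there is a deformation space $\fD_{M/R}\to R\times\bA^1$. It is flat over $\bA^1$, equals $R\times\GG$ over $\GG$, and has fiber $\fC_{M/R}$ over the origin. For $R'\to R$ and $M'=M\times_RR'$, the natural map $\fD_{M'/R'}\to\fD_{M/R}\times_RR'$ is a closed embedding. On the cones it is induced by the obstruction map $\bL_{M/R}|_{M'}\to\bL_{M'/R'}$. See \cite[\S5.1]{Kresch}, \cite[\S2, especially Theorem~2.31]{Mano} and \cite[Proposition~1.2]{Qu}.

\subsection{Restriction of a normal cone}
The first lemma combines Vistoli's rational equivalence \cite{Vistoli}, as used in \cite[Proposition~7.2]{BF}, with the pushforward of cones in \cite[\S5]{Costello}. It will give \eqref{eq:sp} as well as the first half of Theorem~\ref{thm:gysin}. Let $i:\Sigma'\hookrightarrow\Sigma$ be as in that theorem.

\begin{lemma}\label{lem:cone}
Let $R$ be of pure dimension and flat over $\Sigma$. Let $\nu:R'\to R\times_\Sigma\Sigma'$ be finite, with $R'$ of pure dimension and $\nu_*[R']=[R\times_\Sigma\Sigma']$. For a Deligne--Mumford stack $M$ over $R$ put $M'=M\times_RR'$. Then
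\[
 i^![\fC_{M/R}]=\nu_*[\fC_{M'/R'}]\quad\text{in }A_*(\fC_{M/R}\times_\Sigma\Sigma'),
\]
where $\nu$ also denotes the induced finite map of cones.
\end{lemma}
\begin{proof}
The map $\fD_{M'/R'}\to\fD_{M/R}\times_\Sigma\Sigma'$ is finite, since it is a closed embedding followed by a base change of $\nu$. By hypothesis the class
\[
 i^![\fD_{M/R}]-\nu_*[\fD_{M'/R'}]
\]
vanishes over $\GG$. By excision it comes from the fiber over the origin $s:\{0\}\hookrightarrow\bA^1$. The normal bundle of $s$ is trivial, so $s^!$ annihilates this class. Now $s^!$ commutes with $i^!$ and $\nu_*$, and by flatness it sends the class of each deformation space to the class of its cone.
\end{proof}

\subsection{Chains and their excess bundles}
Passing from the base $B$ to the base $B\times\Sigma$ replaces a normal cone by a torsor over it. We allow one such torsor in the route from a cone to a vector bundle stack.

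\begin{definition}\label{def:chain}
A \emph{chain ending at $L$} is a diagram
\[
 \bE\longrightarrow L_2\longrightarrow L_1\longrightarrow L
\]
of complexes in degrees $\le0$ with coherent cohomology on $M$, subject to three conditions. The complex $\bE$ is perfect of amplitude $[-1,0]$. The outer arrows are obstruction maps. The middle arrow has cone $V^\vee[1]$ for a vector bundle $V$. The \emph{class} of the chain is $\kappa=[\bE]-[V^\vee]\in K^0(M)$.

A chain gives closed embeddings $a,b$ and a $V$-torsor $\rho$,
\[
 \fN(L)\xrightarrow{\ a\ }\fN(L_1)\xrightarrow{\ \rho\ }\fN(L_2)\xrightarrow{\ b\ }\fN(\bE),
\]
and hence a homomorphism
\[
 \Phi=0^!\circ b_*\circ(\rho^*)^{-1}\circ a_*:A_*(\fN(L))\longrightarrow A_*(M).
\]
\end{definition}

Chains can be pulled back along any morphism to $M$. The maps $\Phi$ commute with projective pushforward and with refined Gysin maps, because each of their four factors does.

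\begin{lemma}\label{lem:excess}
Let $M$ be a separated Deligne--Mumford stack and $\fV\subset\fN(L)$ an integral closed substack. Two chains ending at $L$ with the same class $\kappa$ give the same value $\Phi[\fV]$.
\end{lemma}
\begin{proof}
\emph{The case of vector bundle stacks.} Suppose that $M$ is a quasi-projective variety and that all the complexes are perfect of amplitude $[-1,0]$. The cone of $L_1\to L$ has amplitude $[-2,0]$ and no cohomology above degree $-2$. It is therefore $Q_1^\vee[2]$ for a vector bundle $Q_1$. The triangle $Q_1^\vee[1]\to L_1\to L$ exhibits $\fN(L)$ as the inverse image of the zero section under a smooth map $\fN(L_1)\to Q_1$.

Identify the Chow groups of all four vector bundle stacks with $A_*(M)$ by pullback. By the self-intersection formula $a_*$ becomes multiplication by $\ctop(Q_1)$. In the same way $b_*$ becomes multiplication by $\ctop(Q_2)$, where $Q_2^\vee[2]$ is the cone of $\bE\to L_2$. The map $\rho^*$ becomes the identity. For $Q=Q_1\oplus Q_2$ we obtain
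\begin{equation}\label{eq:excess}
\begin{gathered}
 \Phi(\alpha)=\ctop(Q)\cap0^!\alpha\qquad\text{for }\alpha\in A_*(\fN(L)),\\
 [Q^\vee]=[L]-[L_1]+[L_2]-[\bE]=[L]-\kappa .
\end{gathered}
\end{equation}
Thus $\Phi$ depends only on $\kappa$.

\emph{Reduction to this case.} Let $M^\circ\subset M$ be the closure of the image of $\fV$, with its reduced structure. By \cite[Th\'eor\`eme~16.6]{LMB} and Chow's lemma there are a quasi-projective variety $T$ and a projective generically finite surjection $r:T\to M^\circ$.

On $T$ write $\tau^{\ge-1}r^*L=[L^{-1}\to L^0]$ with $L^0$ locally free. Replace $T$ by the closure of its generic point in the Grassmannian of quotients of $L^{-1}$ whose rank is the generic rank of $L^{-1}$. Then $L^{-1}$ is locally free modulo torsion, and it remains so after any further birational modification. Do the same for the terms $L_1,L_2$ of both chains. Put
\[
 \overline L=[L^{-1}/\mathrm{torsion}\longrightarrow L^0].
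\]
This complex is perfect of amplitude $[-1,0]$, and $\fN(\overline L)$ is the closure in $\fN(r^*L)$ of the generic fiber. The torsion of $L^{-1}$ is the torsion of $h^{-1}(r^*L)$, so $\overline L$ is functorial in $L$. Each of our chains thus gives a diagram
\begin{equation}\label{eq:barchain}
 r^*\bE\longrightarrow\overline L_2\longrightarrow\overline L_1\longrightarrow\overline L .
\end{equation}

This is a chain of class $r^*\kappa$. Indeed, dividing $h^{-1}$ by its torsion preserves obstruction maps. The exact sequence
\[
 0\longrightarrow h^{-1}(r^*L_2)\longrightarrow h^{-1}(r^*L_1)\longrightarrow r^*V^\vee
\]
shows that the two middle terms have the same torsion, so the middle cone is still $r^*V^\vee[1]$. Since closure commutes with flat pullback, $\rho^{-1}\fN(\overline L_2)=\fN(\overline L_1)$. Hence the map $\overline\Phi$ of \eqref{eq:barchain} agrees, on cycles in $\fN(\overline L)$, with the map $\Phi$ of the pulled-back chain.

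Choose a dense open substack of $M^\circ$ over which $r$ is finite and flat, say of degree $d$, and over which $L^{-1}$ has no torsion. Let $\fV_T\subset\fN(\overline L)$ be the closure of the part of $\fV\times_MT$ lying over this open substack. Its class pushes forward to $d[\fV]$. Consequently
\[
 d\cdot\Phi[\fV]=r_*\overline\Phi[\fV_T].
\]
By \eqref{eq:excess} the right side is the same for the two chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gysin}]
The transitivity triangle $\Omega_\Sigma|_P\to\bL_{P/B}\to\bL_{P/B\times\Sigma}$ gives a chain
\[
 \bE_P\longrightarrow\bL_{P/B}\longrightarrow\bL_{P/B\times\Sigma}\xrightarrow{\ =\ }\bL_{P/B\times\Sigma}
\]
with $V=T_\Sigma|_P$. Taking $A$ smooth over $B\times\Sigma$ in \eqref{eq:localcone}, we see that $\fC_{P/B\times\Sigma}=\rho^{-1}\fC_{P/B}$. This chain therefore sends $[\fC_{P/B\times\Sigma}]$ to $[P]^\vir$. For the same reason the chain
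\begin{equation}\label{eq:chainG}
 \bE_G\longrightarrow\bL_{G/B}\longrightarrow\bL_{G/B\times\Sigma'}\xrightarrow{\ =\ }\bL_{G/B\times\Sigma'}
\end{equation}
sends $[\fC_{G/B\times\Sigma'}]$ to $[G]^\vir$.

Lemma~\ref{lem:cone}, with $R=B\times\Sigma$ and $R'=B\times\Sigma'$, gives $i^![\fC_{P/B\times\Sigma}]=[\fC_{G/B\times\Sigma'}]$. Since $\Phi$ commutes with $i^!$, the chain
\begin{equation}\label{eq:chainP}
 \bE_P|_G\longrightarrow\bL_{P/B}|_G\longrightarrow\bL_{P/B\times\Sigma}|_G\longrightarrow\bL_{G/B\times\Sigma'}
\end{equation}
sends $[\fC_{G/B\times\Sigma'}]$ to $i^![P]^\vir$. The chains \eqref{eq:chainG} and \eqref{eq:chainP} end at the same complex. Their classes on $G$ are $[\bE_G]-[\Omega_{\Sigma'}]$ and $[\bE_P]-[\Omega_\Sigma]$, which agree by hypothesis. Apply Lemma~\ref{lem:excess} to each component of $\fC_{G/B\times\Sigma'}$.
\end{proof}

\section{The expanded threefolds and their sheaf moduli}\label{sec:moduli}
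We return to the quintic. This section records what is needed about the targets and shows that $\MM$ is a proper Deligne--Mumford stack over $C$.

\subsection{Expansions and markings}
We recall the following from \cite{Li1}, \cite[\S2]{LW} and \cite{ACFW}. The stack $\EE$ is smooth of dimension one. Near the special fiber it has \'etale charts $[\bA^{q+1}/\GG^q]$ on which $t=t_0\cdots t_q$. In particular it is flat over $C$. The stacks $\fA_k$ are smooth of dimension zero. All the universal families are flat and proper, and they are projective over the affine spaces of the charts. Only bounded lengths will occur, so we may replace these stacks by open substacks of finite type. This does not change any normal cone.

Cutting along the marking is an isomorphism $\EE_0^\dagger\simeq\fA_1\times\fA_2$. The map $\nu:\EE_0^\dagger\to\EE_0$ which forgets the marking is given on a chart by
\begin{equation}\label{eq:nu}
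 \coprod_{j=0}^q\{t_j=0\}\longrightarrow\{t_0\cdots t_q=0\}.
\end{equation}
Hence $\nu$ is finite and $\nu_*[\EE_0^\dagger]=[\EE_0]$. Near its marked divisor a family of marked expansions is \'etale locally the product of $\{xy=0\}$, of $S$ and of the base. In every such family we have the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
 0\longrightarrow\OO_Z\longrightarrow\OO_{W_1}\oplus\OO_{W_2}\longrightarrow\OO_S\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:omega}
An expansion $Z$ has $\omega_Z\simeq\OO_Z$. An expansion $W$ of $(Y_k,S)$ has $\omega_W\simeq\OO_W(-S)$.
\end{lemma}
\begin{proof}
This is clear for a smooth quintic. On a component of a chain, the line bundle $\omega_Z$ or $\omega_W(S)$ restricts to the canonical bundle twisted by the distinguished copies of $S$. This is trivial on $Y_k$ because $S$ is anticanonical, and on a ruled component because $\omega_S$ is trivial. The double divisors are connected and proper, so the trivializations can be rescaled one after another until they agree.
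\end{proof}

\subsection{Perfect families and properness}
\begin{lemma}\label{lem:perfect}
Let $F$ be a flat family of coherent sheaves on a family $Z\to T$ of complete or relative expansions, with $T$ noetherian.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The points of $T$ at which the fiber of $F$ is perfect form an open set, and $F$ is perfect over this set.
\item If $F$ is perfect and $Z=W_1\cup_SW_2$ is marked, the derived restriction of $F$ to $W_k$ equals its ordinary restriction.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $z\in Z$ over $t\in T$, flatness gives $F\otimes^L_{\OO_Z}k(z)=F_t\otimes^L_{\OO_{Z_t}}k(z)$. A coherent sheaf is perfect near $z$ exactly when its derived fiber at $z$ is bounded. Thus $F$ and its fibers fail to be perfect on the same closed subset of $Z$. The image of that subset in $T$ is closed.

(b) Near the marked divisor $\OO_{W_1}=\OO_Z/(y)$ has a free resolution whose differentials are alternately $y$ and $x$. The sheaves $\mathcal Tor_j(F,\OO_{W_1})$ are therefore two-periodic for $j\ge1$. They vanish for large $j$ because $F$ is perfect, so they all vanish. Elsewhere $W_1\to Z$ is an open immersion. The same applies to $W_2$.
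\end{proof}

\begin{proposition}\label{prop:proper}
Under \textup{(K1)--(K4)} the stack $\MM$ is Deligne--Mumford, and it is separated and proper over $C$. Under \textup{(P)} the stacks $M_k$ are Deligne--Mumford.
\end{proposition}
\begin{proof}
Flat families of coherent sheaves on the universal expansion form a quasi-separated algebraic stack, by \cite[Th\'eor\`eme~4.6.2.1]{LMB} applied on the charts. By (K1) and Lemma~\ref{lem:perfect}, $\widetilde\MM$ is an open substack of it. By (K2) it is of finite type. Stable sheaves are simple, so $\widetilde\MM\to\MM$ is a $\GG$-gerbe over a quasi-separated algebraic stack of finite type which is representable over $\EE$ \cite[\S5.1]{ACV}.

The stabilizer of $(Z,F)$ in $\MM$ is the group in (K4). It is finite, and it is reduced in characteristic zero. Hence $\MM$ is Deligne--Mumford. The first part of (K4) and condition (K3) are the valuative criteria for separatedness and properness.

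The stabilizers of $M_k$ are subgroups of the tori which rescale the ruled components. They are proper because $M_k$ is separated, so they are finite as well.
\end{proof}

\section{Obstruction theories on complete and relative expansions}\label{sec:POT}
One calculation gives the virtual tangent complex on a complete expansion, on a relative expansion and on the K3 surface. We treat the three cases together, assuming (P) in the last two:
\[
\begin{array}{c|cccc}
 &\text{moduli }M&\text{base }B&\text{fiber }V&n=\dim V\\ \hline
 \text{(a)}&\MM&\EE&Z&3\\
 \text{(b)}&M_k&\fA_k&W_k&3\\
 \text{(c)}&J&\Spec\CC&S&2
\end{array}
\]
We may replace $J$ by an open subspace of finite type containing the images of $M_1$ and $M_2$.

\subsection{The virtual tangent complex and its class}
Let $\epsilon:\widetilde M\to M$ be the scalar gerbe, $\pi$ the family of fibers $V$ over $\widetilde M$, and $\FF$ the universal object. It is perfect, by Lemma~\ref{lem:perfect} in cases (a) and (b). Since $\pi$ is flat and proper, the complex
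\[
 K=R\pi_*(\FF^\vee\otimes\FF)
\]
is perfect and commutes with base change. The functor $\epsilon^*$ identifies quasi-coherent complexes on $M$ with those of scalar weight zero on $\widetilde M$. We use it to regard $K$ and $R\pi_*\OO$ as complexes on $M$. By (H), and because $S$ is a K3 surface, the only cohomology sheaves of $R\pi_*\OO$ are $\OO$ and $\Lambda=R^n\pi_*\OO$. The latter is a line bundle in cases (a) and (c), and it is zero in case (b).

\begin{lemma}\label{lem:ext}
At every closed point $F$ of $M$, the group $\Ext^j_V(F,F)$ vanishes for $j\notin[0,n]$. The unit $\CC\to\Hom_V(F,F)$ and the trace $\Ext^n_V(F,F)\to H^n(\OO_V)$ are bijective.
\end{lemma}
\begin{proof}
The unit is bijective because $F$ is simple. Negative Ext groups vanish between sheaves, and in case (c) they vanish by (P). Serre duality
\[
 \Ext^j_V(F,F)^\vee\simeq\Ext_V^{n-j}(F,F\otimes\omega_V)
\]
then gives the vanishing for $j>n$. In cases (a) and (c) the sheaf $\omega_V$ is trivial, and the trace is dual to the unit.

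In case (b) let $E$ be the derived restriction of $F$ to $S$. Lemma~\ref{lem:omega} gives a triangle $F\otimes\omega_V\to F\to E$, and hence an exact sequence
\[
 \Ext^{-1}_S(E,E)\longrightarrow\Hom_V(F,F\otimes\omega_V)\longrightarrow\Hom_V(F,F)\longrightarrow\Hom_S(E,E).
\]
By (P) the first group is zero and the last arrow is an isomorphism. Therefore $\Ext^3_V(F,F)=0=H^3(\OO_V)$.
\end{proof}

\begin{proposition}\label{prop:class}
The complex $\bT_M=(\tau^{[1,n-1]}K)[1]$ is perfect of amplitude $[0,n-2]$, and
\begin{equation}\label{eq:class}
 [\bT_M]=[R\pi_*\OO]-[K]\quad\text{in }K^0(M).
\end{equation}
The rank of $\bT_\MM$ is zero, and $\bT_J$ is the tangent bundle of $J$.
\end{proposition}
\begin{proof}
The amplitude of a perfect complex can be read from its fibers at closed points. By Lemma~\ref{lem:ext} the cone of the unit $\OO\to K$ has amplitude $[1,n]$, so it is $\tau^{\ge1}K$. The trace $K\to\Lambda[-n]$ factors through this truncation. By the same lemma the fiber of $\tau^{\ge1}K\to\Lambda[-n]$ has amplitude $[1,n-1]$, so it is $\bT_M[-1]$. We have obtained triangles of perfect complexes
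\begin{equation}\label{eq:triangles}
 \OO\longrightarrow K\longrightarrow\tau^{\ge1}K,\qquad
 \bT_M[-1]\longrightarrow\tau^{\ge1}K\longrightarrow\Lambda[-n].
\end{equation}
They give \eqref{eq:class}. In case (a) the groups $\Ext^1$ and $\Ext^2$ are dual, so the rank is zero. In case (c) we have $\bT_J=h^1(K)$. Its local sections are the first-order deformations of the universal complex, which are the vector fields on $J$ \cite[\S3]{Lieblich}.
\end{proof}

\subsection{The obstruction morphism}
Theorem~\ref{thm:gysin} asks only for the existence of an obstruction theory on each space separately. The Atiyah class provides one.

\begin{proposition}\label{prop:POT}
In cases \textup{(a)} and \textup{(b)} there is a perfect obstruction theory $\bT_M^\vee\to\bL_{M/B}$.
\end{proposition}
\begin{proof}
Illusie's Atiyah class extends to algebraic stacks, compatibly with pullback \cite[\S1.1]{KuhnAt}. Taken relative to the flat universal family over $B$, it is a morphism $\FF\to\FF\otimes\pi^*L_{\widetilde M/B}[1]$. By the projection formula this is the same as a morphism
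\[
 \At:K^\vee[-1]\longrightarrow L_{\widetilde M/B}.
\]
Apply $\tau^{[-1,0]}$. By \eqref{eq:triangles} the source becomes $\bT_M^\vee$. Since $L_{\widetilde M/M}=\OO[-1]$, the target becomes $\epsilon^*\bL_{M/B}$. Both have weight zero, so we obtain a morphism $\bT_M^\vee\to\bL_{M/B}$.

That it is an obstruction map can be checked locally. Replace $B$ by a smooth affine chart, and let $U\to M$ be an affine \'etale chart on which the gerbe is trivial. Let $F$ be the resulting family over $U$. For a quasi-coherent sheaf $I$ on $U$, the Atiyah class induces maps
\[
 \alpha_j:\Ext^j(L_{U/B},I)\longrightarrow\Ext^j(K^\vee[-1],I)=\Ext^{j+1}(F,F\otimes\pi^*I).
\]
Their meaning is given by \cite[Chapitre~IV, \S3.1]{Illusie}. The map $\alpha_1$ sends the class of a square-zero extension $U\subset U'$ over $B$ with ideal $I$ to the obstruction to extending $F$ flatly over $U'$. The map $\alpha_0$ sends a retraction of the trivial extension to the class of the pullback of $F$ along it.

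Now $\widetilde M$ is open in the stack of all flat families, and $U\times B\GG$ is \'etale over $\widetilde M$. A flat extension of $F$ over $U'$ is therefore a retraction $U'\to U$ over $B$, together with a line bundle on $U'$ trivialized on $U$. Such a line bundle is trivial because $H^1(U,I)=0$. So isomorphism classes of extensions of $F$ correspond bijectively to retractions. It follows that $\alpha_0$ is bijective and $\alpha_1$ is injective. For injective $I$ one has $\alpha_j=\Hom(h^{-j}(\At),I)$. Hence $h^0(\At)$ is bijective and $h^{-1}(\At)$ is surjective.
\end{proof}

On a smooth quintic this is the Donaldson--Thomas obstruction theory \cite{Thomas,HT}.

\begin{remark}\label{rem:lift}
Virtual classes involve only $\bL_{M/B}$, but these theories also lift to $L_{M/B}$. In case (b) one has $\bT_M^\vee=\tau^{\le0}(K^\vee[-1])$, and $\tau^{\le0}\At$ is a lift. In case (a) we use a familiar splitting. Choose a power $\mathcal L$ of the polarization of $\XX/C$ with $\chi=\chi(F\otimes\mathcal L)\ne0$. The trace of the action of $K$ on $R\pi_*(\FF\otimes\mathcal L)$, divided by $\chi$, splits the unit $\OO\to K$. The trace pairing $K\otimes K\to\Lambda[-3]$ is perfect by Serre duality on the fibers, so $K\to\Lambda[-3]$ splits too. Thus $\bT_\MM^\vee$ is a direct summand of $K^\vee[-1]$. Restrict $\At$ to this summand and apply $\tau^{\le0}$.
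\end{remark}

\section{Intersection over the boundary moduli space}\label{sec:diagonal}
We verify the hypothesis of Theorem~\ref{thm:gysin} for the diagonal of $J$. The marked space carries the obstruction theory
$\bT_\MM^\vee|_{\MM^\dagger}\to\bL_{\MM/\EE}|_{\MM^\dagger}\to\bL_{\MM^\dagger/\EE_0^\dagger}$
obtained by base change.

\begin{proposition}\label{prop:diagonal}
If $\gamma$ satisfies \textup{(P)}, then \eqref{eq:diag} holds.
\end{proposition}
\begin{proof}
Put $G=\MM^\dagger_\gamma$, and let $\FF$ be the universal sheaf over its scalar gerbe. By (P) and Lemma~\ref{lem:perfect}, the derived restrictions of $\FF$ to $W_1$, $W_2$ and $S$ are the families which define the maps from $G$ to $M_1$, $M_2$ and $J$. Tensor \eqref{eq:MV} with $\FF^\vee\otimes\FF$ and push forward. The resulting triangle has weight zero. Omitting pullbacks from the notation, it gives
\[
 [K_\MM]=[K_{M_1}]+[K_{M_2}]-[K_J]\quad\text{in }K^0(G).
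\]
Pushing forward \eqref{eq:MV} itself gives the same relation among the four complexes $R\pi_*\OO$. Subtracting and using Proposition~\ref{prop:class}, we find
\begin{equation}\label{eq:additive}
 [\bT_\MM]=[\bT_{M_1}]+[\bT_{M_2}]-[T_J]\quad\text{in }K^0(G).
\end{equation}

Take $B=\fA_1\times\fA_2\simeq\EE_0^\dagger$ and $P=M_1\times M_2$. The sum of the two obstruction theories gives $[P]^\vir=[M_1]^\vir\times[M_2]^\vir$ \cite[Propositions~5.7 and~7.4]{BF}. Since $J$ is smooth and separated, $\Delta_J$ is a closed embedding with normal bundle $T_J$. By (P) its inverse image in $P$ is $G$. The dual of \eqref{eq:additive} is the hypothesis of Theorem~\ref{thm:gysin}, and the conclusion is \eqref{eq:diag}.
\end{proof}

\section{Specialization to the marked expansions}\label{sec:specialization}
It remains to pass from the generic fiber to the marked spaces. This is a second application of Lemma~\ref{lem:cone}, now to the point $i:\{0\}\hookrightarrow C$.

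\begin{proposition}\label{prop:sp}
The map $g:\MM^\dagger\to\MM_0$ is finite, and $\spc[M_\eta(v)]^\vir=g_*[\MM^\dagger]^\vir$.
\end{proposition}
\begin{proof}
The map $g$ is a base change of the finite map $\nu$. Specialization sends the generic restriction of a class $\alpha\in A_1(\MM)$ to $i^!\alpha$ \cite[\S20.3]{Fulton}. Normal cones commute with flat base change, and $\EE\to C$ is an isomorphism away from $0$. By (K2) the class $[\MM]^\vir\in A_1(\MM)$ therefore restricts to $[M_\eta(v)]^\vir$. Hence $\spc[M_\eta(v)]^\vir=i^![\MM]^\vir$.

By \eqref{eq:nu} we may apply Lemma~\ref{lem:cone} with $\Sigma=C$, $R=\EE$ and $R'=\EE_0^\dagger$. It gives
\[
 i^![\fC_{\MM/\EE}]=\nu_*[\fC_{\MM^\dagger/\EE_0^\dagger}].
\]
Push this identity into $\fN(\bT_\MM^\vee)|_{\MM_0}$ and apply $0^!$, which commutes with $i^!$ and with finite pushforward. The result is $i^![\MM]^\vir=g_*[\MM^\dagger]^\vir$.
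\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Propositions~\ref{prop:proper}, \ref{prop:class} and~\ref{prop:POT}. The values of the Hilbert polynomials in $\gamma$ are Euler characteristics of perfect complexes on flat proper families, so $\gamma$ is locally constant on $\MM^\dagger$. This stack is finite over $\MM_0$ and hence quasi-compact. Thus the $\MM^\dagger_\gamma$ are open and closed, and only finitely many are nonempty. Part (ii) now follows from Proposition~\ref{prop:sp}. Part (iii) follows from Propositions~\ref{prop:POT} and~\ref{prop:diagonal}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACFW} D.~Abramovich, C.~Cadman, B.~Fantechi and J.~Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra \textbf{41} (2013), 2346--2386.
\bibitem{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.
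\bibitem{AF} D.~Abramovich and B.~Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 519--579; arXiv:1103.5132.
\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.
\bibitem{Costello} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. (2) \textbf{164} (2006), 561--601.
\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{HT} D.~Huybrechts and R.~P.~Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. \textbf{346} (2010), 545--569; erratum, \textbf{358} (2014), 561--563.
\bibitem{Illusie} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
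\bibitem{KKP} B.~Kim, A.~Kresch and T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra \textbf{179} (2003), 127--136.
\bibitem{Kresch} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.
\bibitem{KuhnAt} N.~Kuhn, \emph{The Atiyah class on algebraic stacks}, Forum Math. Sigma \textbf{12} (2024); arXiv:2306.13934.
\bibitem{KuhnDeg} N.~Kuhn, \emph{Degenerations of sheaves on fibered surfaces}, arXiv:2305.19984.
\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.
\bibitem{Li1} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. \textbf{57} (2001), 509--578.
\bibitem{Li2} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002), 199--293.
\bibitem{LT} J.~Li and G.~Tian, \emph{Virtual moduli cycles and Gromov--Witten invariants of algebraic varieties}, J. Amer. Math. Soc. \textbf{11} (1998), 119--174.
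\bibitem{LW} J.~Li and B.~Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. \textbf{23} (2015), 841--921.
\bibitem{Lieblich} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. \textbf{15} (2006), 175--206.
\bibitem{Mano} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.
\bibitem{MPT} D.~Maulik, R.~Pandharipande and R.~P.~Thomas, \emph{Curves on K3 surfaces and modular forms}, J. Topol. \textbf{3} (2010), 937--996.
\bibitem{Qu} F.~Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier \textbf{68} (2018), 1609--1641.
\bibitem{Sh} A.~Sheshmani, \emph{Surface sheaves on the quintic I. Expanded degenerations and virtual gluing}, arXiv:2611.26207 (also listed as \emph{Surface sheaves on Calabi--Yau threefolds I}).
\bibitem{Siebert} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 341--358; arXiv:math/0509076.
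\bibitem{Thomas} R.~P.~Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. \textbf{54} (2000), 367--438.
\bibitem{Vistoli} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.
\end{thebibliography}
\end{document}
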